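\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bbH}{\mathbb H}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\sfM}{\mathsf M}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of macroscopic loops\\ in the critical loop $O(n)$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duminil-Copin, Glazman, Peled and Spinka proved that the loop $O(n)$ model on the
hexagonal lattice has loops at every scale, uniformly in the boundary conditions,
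when $n\in[1,2]$ and $x=1/\sqrt{2+\sqrt{2-n}}$. Their proof combines a dichotomy
theorem, obtained by renormalization, with a gluing construction that rules out
exponential decay. We give a self-contained proof that needs neither. The
parafermionic observable shows directly that reversing the boundary spins of a
suitable domain of size $K$ costs at most a power of $K$ in the bulk. We place $m$
boxes of a fixed size in this domain and decouple them at a constant cost per box.
Taking $m$-th roots removes the power of $K$ and leaves the uniform crossing estimate.
\end{abstract}

\section{Introduction}

\subsection{Background}

The loop $O(n)$ model goes back to Domany, Mukamel, Nienhuis and Schwimmer
\cite{DMNS}; see \cite{PS} for a survey. Put $\zeta:=e^{i\pi/3}$, let
$\bbT:=\{r+s\zeta:r,s\in\bbZ\}$ be the triangular lattice, and let $\bbH$ be the dual
hexagonal lattice. We identify the sites of $\bbT$ with the hexagons of $\bbH$.
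A \emph{loop configuration} is a set of edges of $\bbH$ in which all degrees are $0$
or $2$. Its components, which we call \emph{curves}, are loops and bi-infinite paths.
Given a finite set of edges $\Omega$ and a loop configuration $\xi$, the model is the
probability measure
\[
 \bbP_\Omega^\xi(\omega)\ \propto\ x^{|\omega\cap\Omega|}\,
 n^{\#\{\text{loops of $\omega$ meeting $\Omega$}\}}
\]
on the loop configurations $\omega$ that agree with $\xi$ off $\Omega$. A \emph{Gibbs
measure} is a law on loop configurations whose conditional distribution, given the
edges off any finite $\Omega$, is almost surely of this form.

Nienhuis \cite{Nie} predicted that for $n\le2$ the model becomes critical at
\[
 x_c(n):=\frac1{\sqrt{2+\sqrt{2-n}}}.
\]
Macroscopic loops at this point were established for $n\in[1,2]$ by Duminil-Copin,
Glazman, Peled and Spinka \cite{DGPS}. They found a positively associated spin
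representation, and adapted the renormalization scheme of \cite{DST} to show that
loops either have exponential tails or occur at all scales. They then assumed the
first alternative, used it to glue together paths supplied by Smirnov's parafermionic
observable, and reached a contradiction.

Other parameters have been treated since then:
\begin{itemize}
\item a region near $n=x=1$, by Crawford, Glazman, Harel and Peled \cite{CGHP};
\item $n=2$ and $x\in[1/\sqrt2,1]$, by Glazman and Manolescu \cite{GM} for $x=1$ and
by Glazman and Lammers \cite{GL} in general;
\item $n\in[1,2]$ and $x\in[1/\sqrt2,1]$, by Glazman, Harel and Zelesko \cite{GHZ},
who obtain infinitely many loops, and then use the dichotomy of \cite{DGPS} to get
uniform estimates when $nx^2\le1$.
\end{itemize}
These regions meet the curve $x=x_c(n)$ only at $n=2$. For $1<n<2$ we know of no proof
other than that of \cite{DGPS}.

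\subsection{Main result}

For a finite $G\subset\bbT$, let $\Omega_G$ be the set of edges of $\bbH$ that border
a hexagon of $G$. Let $\Lambda_k$ be the ball of radius $k$ around $0$ in $\bbT$, and
set $A_k:=\Omega_{\Lambda_{2k}\setminus\Lambda_k}$. We give a new proof of
\cite[Theorem~1]{DGPS}.

\begin{theorem}\label{thm:main}
Let $n\in[1,2]$ and $x=x_c(n)$. There is $c>0$ such that, for all integers $k>1$ and
all loop configurations $\xi$,
\begin{equation}\label{eq:main}
 c\ \le\ \bbP_{A_k}^\xi[\text{some loop contained in $A_k$ surrounds $0$}]\ \le\ 1-c.
\end{equation}
Moreover, there is exactly one Gibbs measure, and under it the origin is almost surely
surrounded by infinitely many loops.
\end{theorem}

Apart from elementary planar topology, the only result that we quote is the
Holley--FKG theorem, stated in Section~\ref{sec:mono}. From now on $n\in[1,2]$ and
$x=x_c(n)$ are fixed. Note that $nx^2\le1$.

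\subsection{The spin representation and the steps of the proof}

For $\sigma\in\{-,+\}^\bbT$, let $\omega(\sigma)$ consist of the edges of $\bbH$ that
separate opposite spins. Every loop configuration arises from exactly two spin
configurations, $\sigma$ and $-\sigma$. For a finite $G\subset\bbT$ and
$\tau\in\{-,+\}^\bbT$, define, as in \cite{DGPS},
\[
 \mu_G^\tau(\sigma)\ \propto\ x^{|\omega(\sigma)\cap\Omega_G|}\,
 n^{\#\{\text{loops of $\omega(\sigma)$ meeting $\Omega_G$}\}}
\]
on the configurations equal to $\tau$ off $G$. We write $\mu_G^\pm$ when
$\tau\equiv\pm$. Conditioning $\mu_G^\tau$ on the spins outside $G'\subset G$ gives
$\mu_{G'}^\sigma$. Conditioning $\bbP^\xi_{\Omega_G}$ on the spins outside $G$, up to
a global flip, shows that
\begin{equation}\label{eq:mixture}
 \bbP^\xi_{\Omega_G}\text{ is a mixture of images of measures $\mu_G^\tau$ under
 }\sigma\mapsto\omega(\sigma).
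\end{equation}

We describe sets of sites by the coordinates $r,s$ of $z=r+s\zeta$. We call $s$ the
\emph{row} of $z$ and $\re z=r+s/2$ its \emph{abscissa}. A \emph{crossing} of the
strip $\sfM_h:=\{|s|\le h\}$ is a simple path of $\bbT$ from row $-h$ to row $h$ whose
\emph{inner} vertices, meaning all but the two endpoints, lie in $\{|s|<h\}$. It is a
plus (minus) crossing if all its inner vertices are plus (minus).

The first step is a Russo--Seymour--Welsh estimate for boundary conditions that are at
least as favourable to minuses as to pluses.

\begin{proposition}\label{prop:strip}
There is $C_0<\infty$ with the following property. Let $1\le h\le H$ be integers and
let $L\ge h$. Let $D\subset\{s<H\}$ be a finite set contained in a vertical band of
width $L$, and let $S\subset D\cap\{s\le-H\}$, possibly empty. Then
\[
 \mu_D^-[\text{there is no plus crossing of }\sfM_h\mid\sigma_S\equiv+]\ \ge\ e^{-C_0L/h}.
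\]
\end{proposition}

The second step is the only one that uses the exact value of $x$.

\begin{proposition}\label{prop:poly}
For every odd $K\ge1$ there is a set $D$ with $\Lambda_K\subset D\subset\Lambda_{3K}$
such that, for every event $\calA$ depending on the spins in $\Lambda_K$,
\[
 \mu_D^-[\calA]\ \ge\ (2K)^{-30}\,\mu_D^+[\calA].
\]
\end{proposition}

The third step combines the two into an estimate for the least favourable boundary
conditions. For integers $\rho,h\ge1$, put
\[
 R:=\{|r|\le\rho h,\ |s|\le h\},\qquad Q:=\{|r|\le(\rho+6)h,\ |s|<2h\}.
\]

\begin{proposition}\label{prop:box}
For every $\rho\ge1$ there is $c_\rho>0$ such that, for all positive multiples $h$ of $4$,
\[
 \mu_Q^-[\text{a path of pluses in $R$ joins its left and right sides}]\ \ge\ c_\rho.
\]
\end{proposition}

\paragraph{Sources of the ideas.}
The spin representation, its monotonicity, and the plan of applying the observable in
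an equilateral triangle and reflecting that triangle are from \cite{DGPS}. The
observable and its local cancellations are due to Smirnov \cite{Smi06,Smi10}; see also
\cite{DS}. Reflecting an explored path to build a symmetric domain comes from
Smirnov's proof of the RSW theorem for percolation (see \cite{Wer}), and was used for
dependent models in \cite{BD}. Estimates like Proposition~\ref{prop:strip}, the pushing
of boundary conditions, and the decoupling of a row of boxes appear in
\cite{DST,DT}; see also \cite{DHLRR}. Duminil-Copin, Karrila, Manolescu and Oulamara
\cite{DKMO} showed, for the six-vertex model, that a free energy estimate can take the
place of renormalization.

What is new here is Proposition~\ref{prop:poly}. It holds without any assumption on
the size of loops, so there is nothing to glue and no alternative to exclude, and it
reduces the renormalization to a single limit. We also give a short proof of
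Proposition~\ref{prop:strip}. We do not reprove the other results of \cite{DGPS}, which
concern general $(n,x)$ and external fields.

\paragraph{Organization.}
Section~\ref{sec:mono} collects the monotonicity properties.
Sections~\ref{sec:strip} and~\ref{sec:obs} prove Propositions~\ref{prop:strip}
and~\ref{prop:poly}, independently of each other. Section~\ref{sec:final} proves
Proposition~\ref{prop:box} and the theorem.

\section{Monotonicity of the spin representation}\label{sec:mono}

A \emph{cluster} is a maximal connected set of sites with equal spins.

\begin{lemma}\label{lem:odds}
For every site $v$, the odds
$\mu_{\{v\}}^\tau[\sigma_v=+]/\mu_{\{v\}}^\tau[\sigma_v=-]$ are increasing in $\tau$.
\end{lemma}

\begin{proof}
Let $d_\pm$ be the number of neighbours of $v$ with spin $\pm$. Let $\kappa_\pm$ be
the number of $\pm$ clusters of $\tau$, computed in $\bbT\setminus\{v\}$, that contain
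a neighbour of $v$. We claim that the odds equal
\begin{equation}\label{eq:odds}
 x^{\,d_--d_+}\,n^{\,\kappa_--\kappa_+}.
\end{equation}
The power of $x$ is clear. Each curve of $\omega(\sigma)$ separates the plane and has
one cluster along each side, so clusters and curves are the vertices and edges of a
forest. The clusters containing $v$ or a neighbour of $v$, with the curves meeting the
hexagon $v$, form a subtree. Hence there are $\kappa_-$ such curves if $\sigma_v=+$,
and $\kappa_+$ if $\sigma_v=-$. The number of bi-infinite ones does not depend on
$\sigma_v$, since it is half the number of infinite rays of
$\omega(\sigma)\setminus\Omega_{\{v\}}$ that start on the hexagon. This gives
\eqref{eq:odds}.

Raising any set of spins not adjacent to $v$ leaves $d_\pm$ unchanged, cannot increase
$\kappa_+$ and cannot decrease $\kappa_-$. So it cannot decrease \eqref{eq:odds}.
Now raise one neighbour $u$ of $v$. Then $\kappa_+$ increases by at most one, and only
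if both common neighbours of $u$ and $v$ are minus. Likewise $\kappa_-$ decreases by
at most one, and only if both are plus. So \eqref{eq:odds} is multiplied by at least
$x^{-2}n^{-1}\ge1$.
\end{proof}

Write $\preceq$ for stochastic domination. The Holley--FKG theorem
\cite[Theorems~4.8 and~4.11]{GHM} concerns strictly positive probability measures
$\nu,\nu'$ on $\{-,+\}^G$, with $G$ finite. Suppose that
\[
 \nu[\sigma_v=+\mid\sigma=\eta\text{ off }v]\le\nu'[\sigma_v=+\mid\sigma=\eta'\text{ off }v]
 \qquad\text{for all $v$ and all }\eta\le\eta'.
\]
Then $\nu\preceq\nu'$. If the condition holds with $\nu'=\nu$, then increasing events
are positively correlated under $\nu$. We will use the following four properties.

\begin{description}
\item[(FKG)] Under $\mu_G^\tau$, two increasing events, or two decreasing events, are
positively correlated.

\item[(CBC)] Let $\mu=\mu_G^\tau$ and $\mu'=\mu_{G'}^{\tau'}$. Suppose that at each
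site outside $G\cap G'$, either $\mu$ fixes the spin to be minus or $\mu'$ fixes it to
be plus. Then $\mu\preceq\mu'$. In particular $\mu_G^-\preceq\mu_{G'}^\tau$ whenever
$G\subset G'$.

\item[(Markov)] If $\tau$ is minus at all sites outside $G$ that are adjacent to $G$,
then the spins in $G$ have the same law under $\mu_G^\tau$ and $\mu_G^-$. If $G$ is a
disjoint union of mutually non-adjacent sets $G_i$, then $\mu_G^-$ is the product of
the $\mu_{G_i}^-$.

\item[(Finite energy)] There is $\varepsilon>0$ such that any assignment of spins to
$j$ sites of $G$ has $\mu_G^\tau$-probability at least $\varepsilon^j$.
\end{description}

The first two follow from Lemma~\ref{lem:odds}; for (CBC), condition both measures on
the spins outside $G\cap G'$. The third holds because no curve can leave $\Omega_G$,
and the sets $\Omega_{G_i}$ are vertex-disjoint. The last holds because
\eqref{eq:odds} is bounded away from $0$ and $\infty$.

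The next lemma bounds the cost of moving minus boundary conditions inwards. We write
$X\nleftrightarrow Y$ if no path of pluses joins $X$ to $Y$.

\begin{lemma}\label{lem:push}
Let $S\subset D'\subset D$ be finite, and let $\calA$ be an increasing event depending
on the spins in $S$. Then
\[
 \mu_{D'}^-[\calA]\ \ge\ \mu_D^-[\calA]\cdot
 \mu_D^-[S\nleftrightarrow D\setminus D'\mid\sigma_S\equiv+].
\]
\end{lemma}

\begin{proof}
The event $\calF:=\{S\nleftrightarrow D\setminus D'\}$ is decreasing. By (CBC), its
conditional probability given $\sigma_S$ is smallest when $\sigma_S\equiv+$. So the
right-hand side is at most $\mu_D^-[\calA\cap\calF]$.

Reveal the spins in $D\setminus D'$, in the plus clusters meeting $D\setminus D'$, and
at the neighbours of these clusters. This determines whether $\calF$ occurs. The set
$G\subset D'$ of unrevealed sites of $D$ is surrounded by minuses, so its spins have
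law $\mu_G^-$. On $\calF$, all spins of $S\setminus G$ are minus. The conditional
probability of $\calA$ is then $\mu_G^-[\calA]\le\mu_{D'}^-[\calA]$.
\end{proof}

The last lemma says that a likelihood ratio is smallest at the extreme configuration.

\begin{lemma}\label{lem:ratio}
Let $U\subset D$ be finite, and let $\calA$ be any event depending on the spins in
$U$. Then
\[
 \mu_D^-[\calA]\ \ge\ \frac{\mu_D^-[\sigma_U\equiv+]}{\mu_D^+[\sigma_U\equiv+]}\ \mu_D^+[\calA].
\]
\end{lemma}

\begin{proof}
Raising the spin of $\eta\in\{-,+\}^U$ at a site $v$ multiplies
$\mu_D^\pm[\sigma_U=\eta]$ by the conditional odds of $\sigma_v=+$, given that
$\sigma=\eta$ on $U\setminus\{v\}$. By (CBC), these odds are at least as large for
$\mu_D^+$ as for $\mu_D^-$. Thus
$\mu_D^-[\sigma_U=\eta]/\mu_D^+[\sigma_U=\eta]$ is decreasing in $\eta$.
\end{proof}

\section{Proof of Proposition~\ref{prop:strip}}\label{sec:strip}

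\subsection{Corridors with minus walls}

Let $\gamma_1,\gamma_2$ be disjoint crossings of $\sfM_h$, with $\gamma_1$ on the
left. Let $E$ be the union of the two segments, in rows $-h$ and $h$, that join their
endpoints, the endpoints being included. Then $\gamma_1\cup\gamma_2\cup E$ is a simple
cycle. The \emph{corridor} $C$ is the set of sites strictly inside it.

\begin{lemma}\label{lem:corridor}
Assume that one of the following holds:
\begin{itemize}
\item[(a)] $\gamma_1$ and $\gamma_2$ are contained in $\{|r|<h\}$;
\item[(b)] some vertex of $\gamma_1$ has a larger abscissa than all four endpoints.
\end{itemize}
If $\tau$ is minus on the inner vertices of $\gamma_1$ and $\gamma_2$, then
\[
 \mu_C^\tau[\text{no plus crossing of $\sfM_h$ has all its inner vertices in $C$}]\ \ge\ c_0:=\tfrac1{32}.
\]
\end{lemma}

\begin{proof}
Call a crossing with all inner vertices in $C$ a \emph{passage}; its endpoints lie in
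$E$. We first find a reflection $g$ of $\bbT$ such that
\begin{equation}\label{eq:cross}
 (C\cup E)\cap g(C\cup E)=C\cap gC,\qquad
 \eta\cap g\eta'\ne\emptyset\ \text{ for all passages }\eta,\eta'.
\end{equation}
Since $g$ is an involution, the first condition amounts to
$E\cap g(C\cup E)=\emptyset$.

In case (a), let $g$ exchange the coordinates $r$ and $s$. Then
$g(C\cup E)\subset\{|s|<h\}$ avoids $E$. The paths $\eta$ and $g\eta'$ join the two
pairs of opposite sides of the rhombus $\{|r|,|s|\le h\}$, so they meet.

In case (b), let $z$ be the given vertex and let $g$ be the reflection in the vertical
line through $z$. It preserves rows, and $E$ lies strictly to the left of the axis, so
$E$ avoids $gC$ and $gE$. The endpoints of $\eta$ are to the left of those of
$g\eta'$. If the two paths were disjoint, every point to the left of $\eta$ would
therefore be to the left of $g\eta'$. But $z\in\gamma_1$ is to the left of $\eta$ and
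of $\eta'$, so $z=gz$ is to the right of $g\eta'$. This proves \eqref{eq:cross}.

Let $\tau_0$ be plus on $E$ and minus elsewhere. Let $\mu:=\mu_C^{\tau_0}$, and let
$\mu'$ be the law of $-\sigma\circ g$ under $\mu$. Thus $\mu$ fixes minuses outside
$C\cup E$, and $\mu'$ fixes pluses outside $g(C\cup E)$. By \eqref{eq:cross} and (CBC),
$\mu\preceq\mu'$. Let $\calA$ be the event that some passage is plus, and $\calA'$ the
event that the image under $g$ of some passage has only minus inner vertices. By
\eqref{eq:cross} these events are disjoint, and
$\mu[\calA']\ge\mu'[\calA']=\mu[\calA]$. Hence $\mu[\calA^c]\ge1/2$.

Now consider a general $\tau$. By (CBC) we may assume that it is plus on $E$. Then
$\tau$ agrees with $\tau_0$ on the cycle around $C$, along which the spin changes four
times. So at most two curves cross this cycle. The weights of a configuration on $C$
under $\tau$ and under $\tau_0$ therefore have a ratio in $[n^{-2},n^2]$, and
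$\mu_C^\tau[\calA^c]\ge n^{-4}\mu[\calA^c]\ge1/32$.
\end{proof}

\subsection{The strip with Dobrushin boundary conditions}

\begin{proof}[Proof of Proposition~\ref{prop:strip}]
If $h<25$, use finite energy to make all sites of $D$ in row $0$ minus. Assume from
now on that $h\ge25$.

Let $\mu_j$ be the measure in $\{|s|<H,\ |\re z|\le j\}$ with boundary conditions plus
on $\{s\le-H\}$ and minus elsewhere. By (CBC), $\mu_j$ increases to a limit $\phi$,
and $\phi$ dominates the measure in the statement. The limit is invariant under
horizontal translations and under $z\mapsto-\bar z$, and it satisfies (FKG) for local
events. For an event $\calA$, let $\calA^*$ be its image under the reflection in row
$0$ combined with the spin flip. By (CBC), $\mu_j$ is dominated by its image under
this map. Hence
\begin{equation}\label{eq:sym}
 \phi[\calA^*]\ge\phi[\calA]\qquad\text{for every local increasing event }\calA.
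\end{equation}

Put $w:=\lfloor h/25\rfloor$ and $I:=[-w,w]$, and fix $N\ge7w$. Consider plus
crossings of $\sfM_h$ that stay in $\{|\re z|\le N\}$ and whose bottom endpoint has
its abscissa in $I$. Let $\calA_{\rm left}$, $\calA_0$ and $\calA_{\rm right}$ be the
events that there is such a crossing whose top endpoint has its abscissa to the left
of $I$, in $I$, and to the right of $I$. We bound their probabilities away from $1$,
uniformly in $h$, $H$ and $N$.

The events $\calA_{\rm right}$ and $\calA_{\rm right}^*$ are disjoint, since they
require a plus and a minus crossing whose endpoints come in opposite orders on the two
rows. By \eqref{eq:sym}, $\phi[\calA_{\rm right}]\le1/2$. In the same way
$\phi[\calA_{\rm left}]\le1/2$.

Set $\alpha:=\phi[\calA_0]$. The event $\calB:=\calA_0^*$ asks for a minus crossing
from $I$ to $I$, and $\phi[\calB]\ge\alpha$. Let $\calB'\subset\calB$ be the event
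that such a crossing can be found in $\{\re z\le7w\}$, and set $\beta:=\phi[\calB']$.
We claim that
\begin{equation}\label{eq:two}
 1-\alpha\ge c_0\beta^2\qquad\text{and}\qquad1-\alpha\ge c_0(\alpha^2-\beta).
\end{equation}

In both cases we use a leftmost minus crossing $\Gamma_1$ from $I-3w$ to $I-3w$ and a
rightmost minus crossing $\Gamma_2$ from $I+3w$ to $I+3w$, each taken within a bounded
vertical band. A plus crossing from $I$ to $I$ has to run strictly between them. So
$\calA_0$ fails if they meet. If $\gamma_1$ and $\gamma_2$ are disjoint, the event
$\{\Gamma_1=\gamma_1,\Gamma_2=\gamma_2\}$ does not depend on the spins in their
corridor. If they also satisfy (a) or (b), Lemma~\ref{lem:corridor} gives
\[
 \phi[\calA_0^c,\ \Gamma_1=\gamma_1,\ \Gamma_2=\gamma_2]\ \ge\ c_0\,\phi[\Gamma_1=\gamma_1,\ \Gamma_2=\gamma_2].
\]
Indeed, this holds for $\mu_j$ when $j$ is large, and all the events are local.

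For the first inequality, choose $\Gamma_2$ among the crossings that realize the
translate of $\calB'$ by $3w$, and $\Gamma_1$ among those that realize the image of
this translate under $z\mapsto-\bar z$. By (FKG), both exist with probability at least
$\beta^2$. We have $\re z\ge-10w$ on $\Gamma_1$ and $\re z\le10w$ on $\Gamma_2$. If
they are disjoint, both bounds hold on both paths, so $|r|\le10w+h/2<h$ and (a) holds.

For the second inequality, choose $\Gamma_1$ and $\Gamma_2$ among the crossings that
realize the translates of $\calB$ by $-3w$ and $3w$. Both exist with probability at
least $\alpha^2$. With probability at most $\beta$, the path $\Gamma_1$ exists and
stays in $\{\re z\le4w\}$. When it leaves this half-plane, (b) holds, because the four
endpoints have abscissas at most $4w$. This proves \eqref{eq:two}.

If $\alpha^2\le1/2$ then $1-\alpha\ge1/4$. Otherwise $\beta\ge1/4$ or
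$\alpha^2-\beta\ge1/4$. So $1-\alpha\ge c_0/16$ in all cases, and (FKG) gives
\[
 \phi[\calA_{\rm left}^c\cap\calA_0^c\cap\calA_{\rm right}^c]\ \ge\ c_0/64 .
\]
Under the measure in the statement, all plus crossings of $\sfM_h$ have their inner
vertices in $D$. Their bottom endpoints are covered by $O(L/h)$ integer translates of
$I$. If $N$ is large, the corresponding translates of the last event exclude every
plus crossing. These events are decreasing, so (FKG) and the domination by $\phi$
finish the proof.
\end{proof}

\begin{corollary}\label{cor:plus}
Let $L\ge h\ge1$, and let $D$ be a finite set in a vertical band of width $L$. With
$\mu_D^+$-probability at least $e^{-C_0L/h}$, every parallelogram
$\{r_1\le r\le r_2,\ |s|\le h\}$ contains a path of pluses from its left side to its
right side.
\end{corollary}

\begin{proof}
A parallelogram without such a path contains a minus crossing of $\sfM_h$. Flip the
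spins and apply Proposition~\ref{prop:strip} with $S=\emptyset$ and $H$ large.
\end{proof}

\section{Proof of Proposition~\ref{prop:poly}}\label{sec:obs}

\subsection{The parafermionic observable in a triangle}

Fix an odd $K$, and let $\Delta$ be the closed triangle with corners $0$, $K$ and
$K\zeta$. Each side contains $K$ midpoints of edges of $\bbH$, or \emph{mid-edges}.
One of them is $a:=K/2$. A \emph{configuration} consists of a self-avoiding path
$\gamma$ of $\bbH$ from $a$ to a mid-edge, possibly of length zero, and of a family of
loops, all disjoint and contained in $\Delta$. Its weight is
$x^{\#\text{vertices}}n^{\#\text{loops}}$. Let $Z^b$ be the total weight of the
configurations in which $\gamma$ ends at $b$. Then $Z:=Z^a$ is the partition function
of the loops alone.

\begin{lemma}\label{lem:triangle}
There is a mid-edge $b=t\zeta$, with $0<t<K$, such that $Z^b\ge Z/(2K)$.
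\end{lemma}

\begin{proof}
We recall Smirnov's argument. Let
$\lambda:=\frac3{4\pi}\arccos(-n/2)\in[\frac12,\frac34]$, so that
\begin{equation}\label{eq:lambda}
 2x\cos(\pi\lambda/3)=1,\qquad n+2\cos(4\pi\lambda/3)=0 .
\end{equation}
The \emph{complex weight} of a configuration is its weight times $e^{i\lambda W}$,
where $W$ is the total turning of $\gamma$. Fix a vertex $v$ of $\bbH$ in $\Delta$, and
consider the configurations in which $\gamma$ ends at one of the three mid-edges
around $v$. Call such a configuration \emph{outgoing} if $v$ is the last vertex of
$\gamma$, and \emph{incoming} otherwise. We claim that the two kinds have the same
total complex weight.

An incoming configuration that does not visit $v$ can be extended through $v$, to the
left or to the right. Every outgoing configuration arises once in this way. By the
first identity in \eqref{eq:lambda}, the complex weights of the two extensions add up
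to that of the original.

If an incoming configuration visits $v$, add the missing half-edge at $v$. This
produces a path from $a$ to $v$ attached to a loop through $v$. The path lies outside
that loop, because $a$ is on the boundary of $\Delta$. Exactly three incoming
configurations produce this picture. In one of them $\gamma$ stops just before $v$, and
the loop has weight $n$. In the other two $\gamma$ goes on around the loop, and turns by
a further $\pm4\pi/3$. The three complex weights cancel by the second identity in
\eqref{eq:lambda}. This proves the claim.

Now sum over $v$. A configuration ending at an interior mid-edge is counted once as
incoming and once as outgoing. What remains is
\[
 Z=\sum_{b\in\partial\Delta,\ b\ne a}e^{i\lambda W_b}Z^b ,
\]
where $W_b=\pm\pi$ on the side containing $a$ and $W_b=\pm\pi/3$ on the other two
sides. Take real parts. Since $\cos(\lambda\pi)\le0$, the sum of $Z^b$ over the $2K$
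mid-edges of the other two sides is at least $Z$. These sides are symmetric, and the
lemma follows.
\end{proof}

\subsection{A ring of thirty triangles}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Tile the plane by the triangles of the lattice $K\bbT$. In units of $K$, consider the
following sides of this tiling:
\begin{gather*}
 e_0=[2,1+\bar\zeta],\quad e_1=[2,2+\bar\zeta],\quad e_2=[2,3],\quad
 e_3=[2,2+\zeta],\quad e_4=[2,1+\zeta],\\
 e_5=[1,1+\zeta],\quad e_6=[\zeta,1+\zeta],\quad e_7=[\zeta,2\zeta],\quad
 e_8=[\zeta,\zeta+\zeta^2],\quad e_9=[\zeta^2,\zeta+\zeta^2].
\end{gather*}
Put $e_{j+10}:=\zeta^2e_j$, so that $e_{30}=e_0$. These are the thirty sides with
exactly one endpoint in the set $\{0,1,\zeta,\dots,\zeta^5,2,2\zeta^2,2\zeta^4\}$.
Consecutive sides $e_j,e_{j+1}$ belong to a common triangle $\Delta_j$. The triangles
$\Delta_0,\dots,\Delta_{29}$ are distinct, and form a ring around $\Lambda_K$ inside
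$\Lambda_{3K}$.

The ring is chosen so that $e_{2j}$, $e_{2j+1}$ and $e_{2j+2}$ always share an endpoint
$v_j$. For $j=0,\dots,4$ these endpoints are $2$, $2$, $1+\zeta$, $\zeta$ and
$\zeta+\zeta^2$. Return to the original units, and take $t$ from
Lemma~\ref{lem:triangle}. Mark the midpoint of each $e_{2j}$, and the point of
$e_{2j+1}$ at distance $t$ from $v_j$. Then every $\Delta_j$, with its two marks, is the
image of $\Delta$, with the marks $a$ and $b$, under a symmetry of the lattice.

Join consecutive marks by straight segments to form a closed polygon. Let $G$ be the
set of sites in the interiors of the $\Delta_j$. Let $U$ be the set of sites not in $G$
that lie inside the polygon, and put $D:=G\cup U$. Then
$\Lambda_K\subset U\subset D\subset\Lambda_{3K}$.

Consider the spin configurations with $\sigma_U\equiv+$. Under $\mu_D^+$, they
correspond to the loop configurations in the ring that cross no side of a triangle.
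Their total weight is $Z^{30}$. Under $\mu_D^-$, they correspond to the loop
configurations in the ring that cross the sides exactly at the thirty marks. Each
triangle then contains loops and a path between its two marks, and these paths close
up into one more loop. The total weight is $n(Z^b)^{30}$. By the spin flip, $\mu_D^+$
and $\mu_D^-$ have the same normalizing constant. Therefore
\[
 \frac{\mu_D^-[\sigma_U\equiv+]}{\mu_D^+[\sigma_U\equiv+]}
 =n\Big(\frac{Z^b}{Z}\Big)^{30}\ \ge\ (2K)^{-30},
\]
and Lemma~\ref{lem:ratio} concludes the proof.
\end{proof}

\section{Proofs of Proposition~\ref{prop:box} and Theorem~\ref{thm:main}}\label{sec:final}

\subsection{A row of boxes}

\begin{proof}[Proof of Proposition~\ref{prop:box}]
Fix $\rho$ and $h$, and let $q$ be the probability to be bounded. For $m\ge1$, put
$K:=(2\rho+14)hm+1$ and $L:=6K$. For $0\le i<m$, let $R_i$ and $Q_i$ be the translates
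of $R$ and $Q$ by $(2\rho+14)hi$. The $Q_i$ are disjoint, mutually non-adjacent and
contained in $\Lambda_K$. Let $S:=\bigcup_iR_i$, and let $\calA$ be the event that
every $R_i$ contains a path of pluses from left to right. Take $D$ from
Proposition~\ref{prop:poly}. That proposition and Corollary~\ref{cor:plus} give
\begin{equation}\label{eq:start}
 \mu_D^-[\calA]\ \ge\ (2K)^{-30}\mu_D^+[\calA]\ \ge\ (2K)^{-30}e^{-C_0L/h}.
\end{equation}
We now shrink $D$ to $\bigcup_iQ_i$, in two stages.

\paragraph{Lowering the top and raising the bottom.}
For $t\ge h$, let $f(t)$ be the probability of $\calA$ in $D\cap\{s<h+t\}$ with minus
boundary conditions. Let $H\ge h'\ge1$ be integers with $H+h'\ge h$ and $h'\le L$.
A path from $S$ to row $h+H+h'$ crosses the translate of $\sfM_{h'}$ centred on row
$h+H$. Proposition~\ref{prop:strip} for this translate and Lemma~\ref{lem:push} give
\[
 f(H+h')\ge e^{-C_0L/h'}f(2H).
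\]
Use this with $(H,h')=(t,t/2)$ and with $(H,h')=(3t/4,t/4)$. We get
$f(t)\ge e^{-6C_0L/t}f(2t)$ for the values $t=h,2h,4h,\dots$ up to $3K$. Since
$f(t)=\mu_D^-[\calA]$ for $t\ge3K$, it follows that
$f(h)\ge e^{-12C_0L/h}\mu_D^-[\calA]$. Repeating the argument from below, we obtain
\begin{equation}\label{eq:pushed}
 \mu_{D'}^-[\calA]\ \ge\ e^{-24C_0L/h}\,\mu_D^-[\calA],\qquad\text{where }D':=D\cap\{|s|<2h\}.
\end{equation}

\paragraph{Separating the boxes.}
A path in $D'$ from $R_i$ to the outside of $Q_i$ must traverse one of the two
parallelograms of length $6h$ that flank $R_i$ in $Q_i$. The rows $\pm2h$ above and
below them are minus under $\mu_{D'}^-$. After a translation and an exchange of $r$
and $s$, each of them is a corridor as in Lemma~\ref{lem:corridor}(a), with $3h$ in
place of $h$. The $2m$ corridors are disjoint from each other and from $S$. Applying
the lemma to one corridor at a time gives
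\[
 \mu_{D'}^-\Big[S\nleftrightarrow D'\setminus\bigcup\nolimits_iQ_i\ \Big|\ \sigma_S\equiv+\Big]\ \ge\ c_0^{2m}.
\]
By (Markov), Lemma~\ref{lem:push}, \eqref{eq:pushed} and \eqref{eq:start},
\[
 q^m=\mu^-_{\bigcup_iQ_i}[\calA]\ \ge\ c_0^{2m}\mu_{D'}^-[\calA]\ \ge\ c_0^{2m}\,e^{-25C_0L/h}\,(2K)^{-30}.
\]
Take $m$-th roots and let $m\to\infty$. Since $K$ is linear in $m$, the last factor
disappears and
\[
 q\ \ge\ c_0^2\,e^{-150C_0(2\rho+14)} .
\]
This bound does not depend on $h$.
\end{proof}

\subsection{Loops in an annulus}

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
Put $G:=\Lambda_{2k}\setminus\Lambda_k$. Suppose that $G$ contains a circuit of pluses
around $0$ and, outside it, a circuit of minuses around $0$. The outer boundary of the
cluster of the first circuit is then a loop in $A_k$ surrounding $0$. By
\eqref{eq:mixture}, it is enough to produce two such circuits with
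$\mu_G^\tau$-probability bounded below, uniformly in $k$ and $\tau$. For $2\le k<1000$
this follows from finite energy, as $G$ has at least two layers.

Let $k\ge1000$, $h:=4\lfloor k/1000\rfloor$ and
$j\in\{\lfloor4k/3\rfloor,\lfloor5k/3\rfloor\}$. Put $\rho:=\lceil j/(2h)\rceil+3$,
which is at most $500$. Place a translate of $R$ along the top side of $\Lambda_j$, so
that it overshoots each corner by between $3h$ and $5h$, and rotate it around $0$ by
the multiples of $\pi/3$. Lengthwise paths in consecutive copies must meet. So six
such paths of pluses contain a circuit around $0$.

Let $G_j$ be the union of the six corresponding copies of $Q$. By (CBC), (FKG) and
Proposition~\ref{prop:box}, under any boundary conditions on $G_j$ there is a circuit
of pluses in $G_j$ with probability at least $c_\rho^6$. By symmetry the same holds for
minuses. The set $G_j$ lies within distance $13h\le k/19$ of the boundary of
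$\Lambda_j$. So the two sets $G_j$ are disjoint and contained in $G$. Conditioning on
the spins outside each of them in turn gives the two circuits with probability at
least $\min_{\rho\le500}c_\rho^{12}$.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:main}]
Let $\calF$ be the event that a path of pluses joins $\Lambda_k$ to
$\bbT\setminus\Lambda_{2k}$. Corollary~\ref{cor:plus}, with $h=k$ and $L=4k$, gives
$\mu_{\Lambda_{2k}}^+[\calF]\ge e^{-4C_0}$.

Sample $\omega$ from $\bbP_{A_k}^\xi$, and condition on the union $\omega'$ of its
curves that are not contained in $A_k$. Call an edge \emph{forbidden} if it is outside
$A_k$ or has an endpoint on $\omega'$. Then $\omega\setminus\omega'$ is a loop
configuration without forbidden edges, drawn with probability proportional to
$x^{\#\text{edges}}n^{\#\text{loops}}$. It contains all the loops of $\omega$ that lie
in $A_k$.

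Link two adjacent hexagons when the edge between them is forbidden. Let $U$ and $V$ be
the resulting classes that contain $\Lambda_k$ and $\bbT\setminus\Lambda_{2k}$. All
other classes are singletons, because every curve of $\omega'$ leaves $A_k$. If $U=V$,
no loop of $\omega\setminus\omega'$ can surround $0$.

If $U\ne V$, then $\omega\setminus\omega'$ has the law of $\omega(\sigma)$ under
$\mu:=\mu^+_{\bbT\setminus V}$ conditioned on $\sigma$ being constant on $U$. By (CBC)
and the spin flip, $\mu[\sigma_U\equiv+]\ge\mu[\sigma_U\equiv-]$. So the constant is
plus with probability at least $1/2$. Given that it is plus, the law of $\sigma$
dominates $\mu_{\Lambda_{2k}}^+$, by (CBC). Hence $\calF$ has conditional probability
at least $\frac12e^{-4C_0}$. A loop in $A_k$ surrounding $0$ separates $\Lambda_k$ from
$\bbT\setminus\Lambda_{2k}$, so on $\calF$ there is none.
\end{proof}

\subsection{The Gibbs measure}

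\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
The annuli $A_{3^j}$, $j\ge1$, are disjoint. Under any Gibbs measure, successive
conditioning and \eqref{eq:main} give
\begin{equation}\label{eq:many}
 \text{Prob}[\text{none of $J$ given annuli $A_{3^j}$ contains a loop around $0$}]\le(1-c)^J.
\end{equation}
So almost surely infinitely many loops surround the origin, and hence every finite set.

By (CBC), $\mu_D^-$ increases to a limit as the finite set $D$ increases to $\bbT$.
Let $\bbP$ be the image of this limit under $\sigma\mapsto\omega(\sigma)$. It is the
weak limit of the measures $\bbP_N:=\bbP^\emptyset_{\Omega_{\Lambda_N}}$. The bound
\eqref{eq:many} holds for $\bbP_N$ when $N$ is large, and therefore for $\bbP$. Fix a
finite $\Omega$ and a local function $F$. The map $\xi\mapsto\bbP_\Omega^\xi[F]$ is
continuous at each $\xi$ that has a loop surrounding $\Omega$ without touching it, and
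thus $\bbP$-almost everywhere. We may therefore let $N\to\infty$ in the identity
$\bbP_N[F]=\int\bbP_\Omega^\xi[F]\,d\bbP_N(\xi)$. This shows that $\bbP$ is a Gibbs
measure.

Let $\bbP'$ be any Gibbs measure, and fix $k$. With probability tending to $1$ as
$N\to\infty$, some loop in $\Omega_{\Lambda_N}$ surrounds $\Lambda_{k+1}$. Condition on
the outermost such loop and on the edges outside it. The configuration inside is then
the image of $\mu_D^-$, where $D\supset\Lambda_k$ is the set of enclosed hexagons that
do not touch the loop. Letting $N\to\infty$ and then $k\to\infty$ shows that $\bbP'$
and $\bbP$ agree on local events. Hence $\bbP'=\bbP$.
\end{proof}

\end{document}
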